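\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\def\R{\mathbb R}\def\T{\mathbb T}\def\E{\mathbb E}\def\P{\mathbb P}
\def\LL{\mathbb L}\def\sF{\mathscr F}\def\sH{\mathsf H}
\def\cA{\mathcal A}\def\cG{\mathcal G}\def\cS{\mathcal S}
\def\cL{\mathcal L}\def\cQ{\mathcal Q}\def\cZ{\mathcal Z}
\def\d{\mathrm d}\def\rs{\mathrm s}\def\ru{\mathrm u}
\def\dv{\operatorname{div}}\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\<{\langle}\def\>{\rangle}

\title{\bf Local Solutions of the Master Equation with Common Noise\\
for Non-Monotone Mean Field Games}
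\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study infinite horizon mean field games with common noise near a stationary
equilibrium. The interaction need not be monotone, potential, separable or small.
Under one condition on the deterministic linearized system, we construct a
classical solution of the second order master equation near the equilibrium, for
every small intensity $\sigma$ of the Brownian common noise. It generates an
equilibrium that stays in the neighbourhood for a time of order at least
$e^{c/\sigma^2}$. Every local equilibrium with such a lifetime has the same value
up to an exponentially small error. For bounded aggregate shocks the local
equilibrium is global in time and unique, and the condition is necessary for this
to hold robustly. We also show that the Fredholm index of the local problem is a
winding number. The examples include congestion of arbitrary strength and a
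Kuramoto game with a phase lag.
\end{abstract}

\noindent AMS Subject Classification (2020): primary 49N80; secondary 35Q89, 60H15

\noindent Keywords: mean field games; master equation; common noise; determinacy;
exponential dichotomy; long-time behavior

\section{Introduction}

Mean field games (MFGs) describe Nash equilibria among a continuum of players
\cite{HMC,LL}. When the players share a common noise, their distribution is random
and their value solves the master equation, a second order equation on the space
of measures. Classical solutions on long horizons are known under global
structural conditions that force uniqueness of the equilibrium, such as
Lasry--Lions monotonicity \cite{CDLL,CP}, displacement monotonicity \cite{GMMZ}
and anti-monotonicity \cite{MZ}. For general data they are known on short horizons
\cite{CCP,MZZ}. The long-time behavior with a Brownian common noise was obtained
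in \cite{CMY} for a quadratic Hamiltonian and monotone couplings, and non-monotone
couplings were left open there.

Games with coordination or aggregation often have several stationary equilibria,
so the natural problem for them is local.
\begin{quote}
\emph{Which stationary equilibria persist under a small common noise, and can the
infinite horizon master equation be solved near them?}
\end{quote}
Without common noise, Cirant and De Bernardi \cite{CD} proved local exponential
stability for quadratic Hamiltonians and local couplings. They use a second order
positivity condition and a symmetry of the quadratic case. See \cite{GKM} for two
populations and \cite{CCS,Kar} for uniform equilibria. The problem also underlies
the perturbation methods used for heterogeneous agent models \cite{Bil,BKM}, which
expand the equilibrium with aggregate shocks around a steady state. For the
linearized equations of such models, winding number criteria are given in
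\cite{ARS}, following \cite{Ona}. The finite-dimensional theory goes back to
\cite{BK,Woo}. We treat the nonlinear problem on the torus, for general smooth
Hamiltonians with local or nonlocal dependence on the distribution.

A typical player controls
\[
\d X_t=\alpha_t\d t+\sqrt2\,\d W^{\rm id}_t+\sigma\,\d W_t\quad\text{in }\T^d
\]
and minimizes $\E\int_0^\infty e^{-\rho t}L(X_t,\alpha_t,m_t,Z_t)\d t$. The
Brownian motion $W^{\rm id}$ is idiosyncratic. The Brownian motion $W$ and the
bounded aggregate shock $Z$ are common to all players. Put
$H(x,p,m,z)=\sup_\alpha\{-\alpha\cdot p-L(x,\alpha,m,z)\}$. If $Z_t=\psi(\zeta_t)$
for a Markov process $\zeta$ with generator $\cQ$, the master equation for
$U(x,m,y)$ is
\begin{equation}\label{master}
\begin{split}
&\rho U-\Big(1+\frac{\sigma^2}2\Big)\Delta U+H(x,DU,m,\psi(y))-\cQ U\\
&\quad-U'\Big[\Big(1+\frac{\sigma^2}2\Big)\Delta m
+\dv\big(mD_pH(\cdot,DU,m,\psi(y))\big)\Big]\\
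&\quad+\sigma^2\sum_{j=1}^d\partial_{x_j}U'[\partial_jm]
-\frac{\sigma^2}2\sum_{j=1}^dU''[\partial_jm,\partial_jm]=0 .
\end{split}
\end{equation}
Here $U'$ and $U''$ are the linear functional derivatives in $m$. When $\zeta$ is
constant, \eqref{master} is the discounted form of the second order master
equation of \cite{CDLL}.

We explain the method. For forward McKean--Vlasov equations, a stationary law is
locally stable if the linearized semigroup decays, since Duhamel's formula then
controls the quadratic remainder. See Cormier \cite{Cor} and Zhang \cite{Zha}; like
\cite{Zha}, we linearize with the linear functional derivative. At a stationary
equilibrium $(\bar u,\bar m)$ of a game, the linearization for
$(\mu,v)=(m-\bar m,u-\bar u)$ is
\begin{equation}\label{lin}
\begin{split}
\partial_t\mu&=\Delta\mu+\dv\big(\bar b\mu+\bar m(H_{pp}Dv+H_{pm}\mu)\big),\\
\partial_tv&=(\rho-\Delta)v+\bar b\cdot Dv+H_m\mu ,
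\end{split}
\end{equation}
where $\bar b=D_pH$ and all derivatives of $H$ are taken at
$(x,D\bar u,\bar m,0)$. This system generates no semigroup. We replace decay by the
requirement that \eqref{lin} has no imaginary eigenvalue and has exactly one
bounded solution for each $\mu_0$.

Two observations carry this deterministic condition over to the stochastic problem.
First, when $\sigma=0$, conditional expectations of an adapted solution of the
linear system solve the deterministic system. This gives a bounded inverse on
adapted processes. Second, in the mild formulation $W$ appears only as a random
translation of the heat kernel. That perturbation is not uniformly small along
paths, but it is $O(\sigma)$ in $L^p$ for $2\le p<\infty$. Thus the martingale part
of $u$ never has to be estimated. We then truncate the nonlinearity and
differentiate the fixed point in a scale of spaces, as in center manifold theory
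\cite{VG}.

Section 2 contains the results, two criteria for the hypothesis, and examples.
Section 3 treats the deterministic linearized system and Section 4 its stochastic
version. The theorems are proved in Section 5 and the examples in Section 6.

\medskip\noindent{\bf Notation:}\\
$\bullet$ $\T^d=(\R/2\pi\mathbb Z)^d$ has volume one, $\sH^s$ is the Sobolev space
of order $s$ on $\T^d$, and $\<\xi\>=(1+|\xi|^2)^{1/2}$. We fix an integer
$k>d/2+2$ and $a\in\{-k,k\}$. Multiplication $\sH^k\times\sH^a\to\sH^a$ is
continuous.\\
$\bullet$ $\rho\ge0$ and $\Lambda=\rho-\Delta$. We set
\[
X_s=\{\mu\in\sH^{a+s}:\<\mu,1\>=0\},\qquad Y_s=\sH^{k+1+s},\qquad
E_s=X_s\times Y_s,
\]
and omit the index $s=0$. If $\rho=0$, then $Y_s$ and all equations for $u,v,U$ are
understood modulo functions that are constant in $x$. The coordinate projections
are $\pi_1,\pi_2$, and $f^i=\pi_if$. The symbol $\|\cdot\|$ is the Hilbert norm of
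$X$, $Y$ or $E$.\\
$\bullet$ We fix $\gamma_0>0$ such that
\begin{equation}\label{heat}
\|e^{t\Delta}\|_{X_s\to X_{s+j}}+\|e^{-t\Lambda}\|_{Y_s\to Y_{s+j}}
\le Ct^{-j/2}e^{-\gamma_0t},\qquad 0\le j\le2 .
\end{equation}
$\bullet$ $(\Omega,\sF,(\sF_t),\P)$ satisfies the usual conditions, $W$ is a
$d$-dimensional $(\sF_t)$-Brownian motion, and $\E_t=\E[\,\cdot\,|\sF_t]$. The
filtration may be larger than the one generated by $(W,Z)$.

\section{Main Results}

The following assumptions hold throughout.
\begin{description}
\item[(H0)] $\bar u,\bar m\in C^\infty(\T^d)$, $\bar m$ is a positive probability
density, and
\[
\Lambda\bar u+H(\cdot,D\bar u,\bar m,0)=0,\qquad
\Delta\bar m+\dv(\bar m\bar b)=0 .
\]
\item[(H1)] The maps sending $(q,m,z)$ to $H(\cdot,q(\cdot),m,z)\in\sH^k$ and to
$D_pH(\cdot,q(\cdot),m,z)\in(\sH^k)^d$ are $C^\infty$, with bounded derivatives of
each order, on a ball around $(D\bar u,\bar m,0)$ in
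$(\sH^k)^d\times\sH^a\times\R^l$.
\end{description}

\begin{rem}
A smooth local Hamiltonian $H(x,p,m(x),z)$ satisfies (H1) with $a=k$. A smooth
nonlocal Hamiltonian $H(x,p,\int K(x,x')m(\d x'),z)$, with a smooth vector-valued
kernel $K$, satisfies it with both values of $a$. For $a=-k$, every probability
measure belongs to $\sH^{a+2}$, and $\|\cdot\|$ metrizes weak convergence of
probability measures.
\end{rem}

For $w=(\mu,v)=(m-\bar m,u-\bar u)$, define
\[
\Phi(w,z)=\Big(\dv\big(mD_pH(\cdot,Du,m,z)-\bar m\bar b\big),\
H(\cdot,Du,m,z)-H(\cdot,D\bar u,\bar m,0)\Big).
\]
This map is smooth from a ball of $E\times\R^l$ to $E_{-1}$. Put
\[
B=D_w\Phi(0,0),\qquad \Phi_z=D_z\Phi(0,0),\qquad
\cA_0=\operatorname{diag}(\Delta,\Lambda),\qquad \cA=\cA_0+B:E\to E_{-2}.
\]
Then \eqref{lin} reads $w'=\cA w$. A solution of $w'=\cA w+f$ is a continuous
$E$-valued path that satisfies the integrated equation in $E_{-2}$. We call $\cA$
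\emph{hyperbolic} if its complexification has no eigenvalue in $i\R$. Let $E^\rs$
be the set of initial values of bounded solutions of $w'=\cA w$ on $[0,\infty)$.
Our condition is the following.
\begin{description}
\item[(D)] $\cA$ is hyperbolic and $\pi_1:E^\rs\to X$ is bijective.
\end{description}

Let $\Theta_{t,s}\varphi=\varphi(\cdot-\sigma(W_t-W_s))$. Shifting the state by
$\sigma W_t$ as in \cite{CDLL} and applying Duhamel's formula gives the mild form
of the stochastic MFG system, which we take as the definition.

\begin{defn}
Let $Z$ be a bounded progressive process and $\tau$ a stopping time. A progressive
pair $(u,m)$, with $m_t$ a probability measure for $t\le\tau$, is an
\emph{$r$-local equilibrium up to $\tau$} if
$\sup_t\|w_{t\wedge\tau}\|_{L^\infty(\Omega;E)}<r$ and, for each $t$, a.s.\ on
$\{t<\tau\}$,
\begin{align}
m_t&=e^{t\Delta}\Theta_{t,0}m_0+\int_0^te^{(t-s)\Delta}\Theta_{t,s}
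\dv\big(m_sD_pH(\cdot,Du_s,m_s,Z_s)\big)\d s,\label{fw}\\
u_t&=\E_t\Big[e^{-(\tau-t)\Lambda}\Theta_{t,\tau}u_\tau
-\int_t^\tau e^{-(s-t)\Lambda}\Theta_{t,s}H(\cdot,Du_s,m_s,Z_s)\d s\Big].
\label{bw}
\end{align}
The term containing $u_\tau$ is zero on $\{\tau=\infty\}$. If $\tau\equiv\infty$,
we call $(u,m)$ an \emph{$r$-local equilibrium}.
\end{defn}

For the master equation we need Markovian shocks.
\begin{description}
\item[(H2)] $Z_t=\psi(\zeta_t)$, where $\psi$ is bounded and continuous and $\zeta$
is a right-continuous $(\sF_t)$-Markov process on a Polish space $\cZ$, with a
strong Feller semigroup $\mathsf P_t$. Given $\sF_t$, the processes
$\zeta_{t+\cdot}$ and $W_{t+\cdot}-W_t$ are independent.
\end{description}
We write $\cQ\varphi(y)=\lim_{t\downarrow0}t^{-1}(\mathsf P_t\varphi-\varphi)(y)$
when the limit exists. Finite chains and nondegenerate Ornstein--Uhlenbeck
processes are allowed, and $\cZ$ may be a single point.

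\begin{thm}\label{thmA}
Assume {\rm(D)} and {\rm(H2)}. There are $r,\beta,c,C>0$ and $\delta>\delta'>0$
with the following property. If $0\le\sigma\le\delta'$ and
$\|\psi\|_\infty\le\delta'$, there is a continuous map
$U:(\bar m+X)\times\cZ\to Y$, of class $C^2$ in $m$, with $U'$ and $U''$ bounded
and Lipschitz in $m$, such that {\rm(1)--(4)} hold.

\smallskip\noindent
{\rm(1)} $U'$ extends to a bounded operator $X_{-1}\to Y_{-1}$. If
$m\in\bar m+X_2$ and $\|m-\bar m\|\le\delta$, then $\cQ U$ exists and
\eqref{master} holds at $(x,m,y)$ for every $x\in\T^d$ and $y\in\cZ$.

\smallskip\noindent
{\rm(2)} Let $(\mu^{\rm lin},v^{\rm lin})$ be the unique bounded solution of
$w'=\cA w+\Phi_z\mathsf P_t\psi(y)$ with $\mu^{\rm lin}_0=m-\bar m$. Then
\begin{equation}\label{expand}
\|U(m,y)-\bar u-v_0^{\rm lin}\|\le
C\big(\|m-\bar m\|^2+\|\psi\|_\infty^2+\sigma^2\big).
\end{equation}

\noindent
{\rm(3)} For each probability measure $m_0$ with $\|m_0-\bar m\|\le\delta'$, there
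is a continuous process $m_t$ starting at $m_0$ such that $(U(m_t,\zeta_t),m_t)$ is
an $r$-local equilibrium up to $\tau=\inf\{t:\|m_t-\bar m\|\ge\delta\}$, and
\begin{equation}\label{exit}
\P(\tau\le T)\le C(1+T)e^{-c/\sigma^2},\qquad T\ge0 .
\end{equation}
In particular $\tau=\infty$ when $\sigma=0$. Two such processes driven by the same
noise satisfy
$\E[\|m_t-m_t'\|^2;\,t\le\tau\wedge\tau']\le Ce^{-2\beta t}\|m_0-m_0'\|^2$.

\smallskip\noindent
{\rm(4)} If $(\tilde u,\tilde m)$ is any $r$-local equilibrium up to a stopping
time $\tilde\tau$, with the same $m_0$, then
\begin{equation}\label{almost}
\E\|\tilde u_0-U(m_0,\zeta_0)\|^2\le C\,\E e^{-2\beta\tilde\tau}.
\end{equation}
\end{thm}

\begin{rem}
If $\tilde\tau$ satisfies \eqref{exit}, the right side of \eqref{almost} is
$O(e^{-c/\sigma^2})$. This is the sense in which $U$ is canonical. For $\sigma>0$
we do not claim exact uniqueness of $U$, or that the equilibrium continues beyond
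$\tau$. Our assumptions say nothing about $H$ away from $(D\bar u,\bar m,0)$, and
the Brownian noise can eventually drive $m_t$ there.
\end{rem}

For bounded shocks the result is exact, needs no Markov property, and has a
converse.

\begin{thm}\label{thmB}
Let $\sigma=0$, and write $\varepsilon=\|m_0-\bar m\|+\|Z\|_\infty$.

\smallskip\noindent
{\rm(1)} Assume {\rm(D)}. There are $r,\delta,\beta,C>0$ such that, for every
filtration, every progressive $Z$ and every probability measure $m_0$ with
$\varepsilon\le\delta$, there is exactly one $r$-local equilibrium. It satisfies
$\|w_t\|\le C\varepsilon$ a.s., and it is a $C^\infty$ function of $(m_0,Z)$ for
the uniform norms. Two such equilibria with the same $Z$ satisfy
$\|w_t-w_t'\|\le Ce^{-\beta t}\|m_0-m_0'\|$ a.s.

\smallskip\noindent
{\rm(2)} Conversely, let $a=k$. Suppose that for every Hamiltonian
\[
H(x,p,m,0)+z\,\big(g(x)\cdot p+h(x)\big),\qquad g,h\text{ smooth},
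\]
there are $r,\delta,C>0$ such that deterministic data with $\varepsilon\le\delta$
have exactly one deterministic $r$-local equilibrium, and this equilibrium
satisfies $\sup_t\|w_t\|\le C\varepsilon$. Then {\rm(D)} holds.
\end{thm}

To describe the failure of (D), put
\[
n_+=\dim(E^\rs\cap\ker\pi_1),\qquad n_-=\operatorname{codim}_X\pi_1E^\rs,\qquad
\kappa=n_+-n_- .
\]
Let $\det_{d+1}$ be the regularized determinant on the Schatten class
$\mathfrak S_{d+1}$. The function $K\mapsto\det_{d+1}(I-K)$ is continuous and
vanishes exactly when $I-K$ is not invertible. For $K$ of finite rank it equals
$\det(I-K)\exp\sum_{j=1}^d\operatorname{tr}K^j/j$; see \cite[Chapter 9]{Sim}.

\begin{thm}\label{thmC}
Assume that $\cA$ is hyperbolic.

\smallskip\noindent
{\rm(1)} The numbers $n_\pm$ are finite, and $\kappa$ is the winding number around
$0$ of
\[
\mathscr D(\omega)={\det}_{d+1}\big(I-(i\omega-\cA_0)^{-1}B\big),\qquad
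-\infty\le\omega\le\infty,\qquad \mathscr D(\pm\infty)=1 .
\]
{\rm(2)} Let $a=k$, $\sigma=0$, $Z=0$, and let $r$ be small. Every deterministic
$r$-local equilibrium converges exponentially to $(\bar u,\bar m)$. If $n_-=0$,
then for each $m_0$ near $\bar m$ those starting at $m_0$ form a nonempty manifold
of dimension $\kappa$. If $\kappa<0$, the set of $m_0$ that admit one is meagre.
\end{thm}

The next two propositions help to check (D). Both compare $\cA$ with the frozen
operator $\cA_{\rm fr}=\cA_0+B_{\rm fr}$, obtained by deleting $H_m$ and $H_{pm}$
in \eqref{lin}. This operator satisfies (D). Indeed, $\cL=\Delta-\bar b\cdot D$
generates an exponentially ergodic diffusion. Hence a bounded solution of
$v'=(\rho-\cL)v$ vanishes in $Y$, and every solution of $\mu'=\cL^*\mu$ in $X$
decays.

\begin{prp}\label{prpA}
Let $\rho=0$ and let $H_{pp}$ be positive definite. With $^*$ denoting complex
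conjugation on functions, set
\[
\mathsf q(\mu,\alpha)=\Re\Big\{\int_{\T^d}\bar m\,H_{pp}^{-1}(\alpha-H_{pm}\mu)
\cdot\alpha^*\,\d x-\<H_m\mu,\mu^*\>\Big\}.
\]
Suppose that $\mathsf q(\mu,\alpha)>0$ for every nonzero complex pair
$(\mu,\alpha)\in X\times(\sH^k)^d$ that satisfies
\begin{equation}\label{constraint}
i\omega\mu=\cL^*\mu+\dv(\bar m\alpha)
\end{equation}
for some $\omega\in\R$. Then {\rm(D)} holds.
\end{prp}

\begin{proof}
Multiply $H_m$ and $H_{pm}$ by $\theta\in[0,1]$. The corresponding form is
$\mathsf q_\theta=(1-\theta)\mathsf q_0+\theta\mathsf q$. It is positive on nonzero
solutions of \eqref{constraint}, since $\alpha=0$ forces $\mu=0$ there. For a
solution of the corresponding system \eqref{lin} with values in $E_1$, and
$\alpha=H_{pp}Dv+\theta H_{pm}\mu$, integration by parts gives
\[
\frac{\d}{\d t}\Re\<v,\mu^*\>=-\mathsf q_\theta(\mu,\alpha).
\]
Eigenvectors belong to $E_1$, so this excludes imaginary eigenvalues for every
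$\theta$. By Lemma \ref{index}, $\kappa$ equals its frozen value $0$.

Now let $\theta=1$ and take a bounded solution with $\mu_0=0$. By Lemma
\ref{dich}, it belongs to $E_1$ for $t>0$ and decays exponentially. Hence
$\int_0^\infty\mathsf q(\mu_t,\alpha_t)\d t=0$. Extend $(\mu,\alpha)$ by zero to
$t<0$. Its Fourier transform in time satisfies \eqref{constraint}, so Plancherel's
identity gives $\mu=0$ and $\alpha=0$. Then $Dv=0$. Thus $n_+=0$, and $n_-=0$
follows.
\end{proof}

\begin{rem}
The proposition covers $H=H_0(x,p)-F(x,m)$ with $F$ monotone. It also covers
$H=|p|^2/2-f(x,m(x))$ under the condition of \cite{CD}, which for $\rho=0$ implies
$\int\bar m|D(\mu/\bar m)|^2+\int f_m|\mu|^2>0$ for $\mu\ne0$. Indeed, here
$\bar b=-D\log\bar m$. Testing \eqref{constraint} with $\mu^*/\bar m$ gives
$\Re\int\bar m(\alpha+D(\mu/\bar m))\cdot D(\mu^*/\bar m)=0$, so
$\int\bar m|\alpha|^2\ge\int\bar m|D(\mu/\bar m)|^2$. Such equilibria can be far
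from uniform.
\end{rem}

\begin{prp}\label{prpB}
Suppose that $H$ depends on $m$ only through $\<\varphi,m\>$, where
$\varphi:\T^d\to\R^n$ is smooth. Write $B=B_{\rm fr}+G\Gamma$, with
$\Gamma w=\<\varphi,\mu\>$ and $G:\R^n\to E_{-1}$, and set
$\mathsf j(\omega)=\Gamma(i\omega-\cA_{\rm fr})^{-1}G$. Then $\cA$ is hyperbolic if
and only if $\det(I-\mathsf j(\omega))\neq0$ for all $\omega\in\R$. In that case
$\kappa$ is the winding number of this $n\times n$ determinant.
\end{prp}

\begin{proof}
Put $K=(i\omega-\cA_0)^{-1}B_{\rm fr}$ and $F=(i\omega-\cA_0)^{-1}G\Gamma$.
Approximating $K$ by operators of finite rank gives
\[
\mathscr D(\omega)={\det}_{d+1}(I-K)\,\det(I-\mathsf j(\omega))\,
\exp\sum_{j=1}^d\frac1j\operatorname{tr}\big((K+F)^j-K^j\big).
\]
The first factor does not vanish and has winding number zero, by Theorem
\ref{thmC}(1) for $\cA_{\rm fr}$. The exponent is continuous in $\omega$ and tends
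to zero at infinity.
\end{proof}

The matrix $\mathsf j$ is the continuous-time analogue of the symbol of the
sequence-space Jacobian in \cite{ARS}.

In the examples, $\bar m=1$ and $\bar u$ is constant. We give $H$ at $z=0$; its
dependence on $z$ may be any smooth one and may involve $x$.

\begin{exa}\label{ex1}
Let $H=|p+q|^2/(2m(x)^\alpha)$, which describes a congested crowd with a preferred
direction $q\in\R^d$. Then (D) holds for all $\alpha\ge0$, all $q$ and all
$\rho\ge0$. Lions' monotonicity condition requires $\alpha\le2$; see \cite{AP}.
\end{exa}

\begin{exa}\label{ex2}
Let $d=1$, $\rho>0$, $b\ge0$ and $H=p^2/2+2b\int\cos(x-x'+\phi)\,m(\d x')$. For
$\phi=0$ this is the Kuramoto game of \cite{CCS}. Condition (D) holds if and only
if
\begin{equation}\label{kur}
1+\rho-b\cos\phi+\rho^{-2}b^2\sin^2\phi>0 ,
\end{equation}
and $\kappa=-2$ when the left side is negative. In particular, if $|\phi|<\pi/2$
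and $\tan^2\phi>\rho^2/(4+4\rho)$, then (D) holds for every $b>0$, although the
coupling is neither monotone nor potential.
\end{exa}

\begin{exa}\label{ex3}
Let $d=1$, $\rho>0$ and $H=p^2/2+p\,(K_1*m)'+K_2*m$, where $K_1=2b_0\cos x$ and
$K_2=2b_1\cos x+2b_2\cos2x$. Assume $b_0>\rho$ and $b_1>(1+b_0)(1+\rho)$. If
$b_2=0$, then $(n_+,n_-)=(2,0)$, so each nearby $m_0$ starts a two-parameter family
of convergent equilibria. If $b_2>4+\rho$, then $(n_+,n_-)=(2,2)$. Thus a zero
winding number does not imply (D).
\end{exa}

\section{Dichotomy and index of the linearized system}

In this section $B$ may be any bounded operator from $E$ to $E_{-1}$. The first
lemma is the usual splitting of a bisectorial operator by contour integrals;
compare \cite{TW}.

\begin{lem}\label{dich}
Let $\cA$ be hyperbolic. There are $\gamma\in(0,\gamma_0]$ and strongly continuous
families $S_\rs(t),S_\ru(t)$, $t\ge0$, on $E$, with values in $E_1$ for $t>0$, such
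that
\begin{equation}\label{Sbound}
\|S_\rs(t)\|_{E_{-j}\to E}+\|S_\ru(t)\|_{E_{-j}\to E}\le Ct^{-j/2}e^{-\gamma t},
\qquad j=0,1 .
\end{equation}
The operators $\Pi_\rs=S_\rs(0)$ and $\Pi_\ru=S_\ru(0)$ are complementary
projections, $\Pi_\rs E=E^\rs$, and $\Pi_\rs-\pi_1$ is compact. For bounded
measurable $f:[0,\infty)\to E_{-1}$, the bounded solutions of $w'=\cA w+f$ are
exactly
\begin{equation}\label{duhamel}
w_t=S_\rs(t)\mathsf e+\int_0^tS_\rs(t-s)f_s\d s-\int_t^\infty S_\ru(s-t)f_s\d s,
\qquad\mathsf e\in E^\rs .
\end{equation}
They satisfy $\Pi_\rs w_0=\mathsf e$ and
$\Pi_\ru w_t=-\int_t^\infty S_\ru(s-t)f_s\d s$.
\end{lem}

\begin{proof}
Let $\Sigma=\{\lambda:|\Re\lambda|\le\gamma(1+|\Im\lambda|)\}$ and
$R_0(\lambda)=(\lambda-\cA_0)^{-1}$. For small $\gamma$, the Fourier multipliers of
$R_0$ are bounded on $\Sigma$ by $C(|\lambda|+\<\xi\>^2)^{-1}$. Hence
\[
\|R_0(\lambda)\|_{E_s\to E_{s+j}}\le C\<\lambda\>^{j/2-1},\qquad0\le j\le2 .
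\]
So $K(\lambda)=R_0(\lambda)B$ is compact on $E$, with norm
$O(\<\lambda\>^{-1/2})$. Since $\lambda-\cA=(\lambda-\cA_0)(I-K(\lambda))$,
hyperbolicity and the Fredholm alternative show that $I-K$ is invertible on $i\R$.
After decreasing $\gamma$, its inverse is bounded on $\Sigma$. The resolvent
$R=(I-K)^{-1}R_0=R_0+R_0BR$ is then uniformly bounded from $E_{-1}$ to $E_1$, and
\begin{equation}\label{res}
\|R\|_{E_{-j}\to E}\le C\<\lambda\>^{j/2-1}\quad(j=0,1,2),\qquad
\|R-R_0\|_{E_{-j}\to E_{-j}}\le C\<\lambda\>^{-3/2}\quad(j=0,1).
\end{equation}

Let $\Gamma_-$ and $\Gamma_+$ be the left and right boundaries of $\Sigma$,
oriented upward. For $t>0$ set
\[
S_\rs(t)=\frac1{2\pi i}\int_{\Gamma_-}e^{\lambda t}R(\lambda)\d\lambda,\qquad
S_\ru(t)=-\frac1{2\pi i}\int_{\Gamma_+}e^{-\lambda t}R(\lambda)\d\lambda .
\]
With $R_0$ in place of $R$, these integrals are $e^{t\Delta}\pi_1$ and
$e^{-t\Lambda}\pi_2$. The first bound in \eqref{res} gives \eqref{Sbound} for
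$j=1$, and the second gives it for $j=0$. The second also shows that, as
$t\downarrow0$, the two families converge strongly on $E$ and on $E_{-1}$ to
\begin{equation}\label{proj}
\Pi_\rs=\pi_1+\Xi,\qquad\Pi_\ru=\pi_2-\Xi,\qquad
\Xi=\frac1{2\pi i}\int_{i\R}R_0BR\,\d\lambda .
\end{equation}
The operator $\Xi$ is a norm-convergent integral of compact operators on $E$.

For $t>0$ we have $S_\rs'=\cA S_\rs=S_\rs\cA$ and $S_\ru'=-\cA S_\ru=-S_\ru\cA$.
Together with $\Pi_\rs+\Pi_\ru=I$, this shows that \eqref{duhamel} is a bounded
solution for every $\mathsf e\in E$. Conversely, let $w$ be a bounded solution.
Integrating the derivatives in $s$ of $S_\rs(t-s)w_s$ and $S_\ru(s-t)w_s$ gives
\[
\Pi_\rs w_t=S_\rs(t)w_0+\int_0^tS_\rs(t-s)f_s\d s,\qquad
\Pi_\ru w_t=-\int_t^\infty S_\ru(s-t)f_s\d s .
\]
Applied to $w_t=S_\rs(t)\mathsf e$, these identities yield $\Pi_\ru S_\rs(t)=0$ and
$S_\rs(t)=S_\rs(t)\Pi_\rs$. The remaining assertions follow.
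\end{proof}

\begin{lem}\label{index}
Assertion {\rm(1)} of Theorem \ref{thmC} holds. Moreover, $\kappa$ is constant along
any norm-continuous path $(B_\theta)_{\theta\in[0,1]}$ for which every
$\cA_0+B_\theta$ is hyperbolic.
\end{lem}

\begin{proof}
By \eqref{proj}, $\Pi_\rs:X\to E^\rs$ inverts $\pi_1:E^\rs\to X$ modulo compact
operators. So the latter map is Fredholm, with index $\kappa$. Also,
\[
\|K(i\omega)\|_{\mathfrak S_{d+1}}^{d+1}\le C\|B\|^{d+1}
\sum_{\xi\in\mathbb Z^d}\Big(\frac{\<\xi\>}{\<\xi\>^2+|\omega|}\Big)^{d+1},
\]
which is finite and tends to zero as $|\omega|\to\infty$. Thus $\mathscr D$ is a
closed curve avoiding $0$, and its winding number is constant along a path as in
the statement.

Along such a path, the bounds \eqref{res} are uniform on $i\R$, so
$\Pi_\rs^\theta$ is norm-continuous by \eqref{proj}. For $\theta'$ near $\theta$,
the map $\Pi_\rs^{\theta'}:E^\rs_\theta\to E^\rs_{\theta'}$ is an isomorphism, and
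$\pi_1\Pi_\rs^{\theta'}$ is close to $\pi_1$ on $E_\theta^\rs$. Hence $\kappa$ is
constant too.

Let $F_n$ project onto the modes $|\xi|\le n$. Since
$\|R_0(i\omega)(I-F_n)B\|\le C/n$, the segment from $B$ to $F_nB$ is hyperbolic for
large $n$. The segment from $F_nB$ to $F_nBF_n$ is also hyperbolic, because along it
$I-K$ is block triangular with fixed diagonal blocks. We may therefore assume that
$B=F_nBF_n$.

Let $\nu$ and $\nu_0=\dim F_nX$ count, with algebraic multiplicity, the eigenvalues
with negative real part of $\cA$ and $\cA_0$ on $F_nE$. Then $\kappa=\nu-\nu_0$. Up
to a factor with winding number zero, $\mathscr D(\omega)$ equals
$\det(i\omega-\cA|_{F_nE})/\det(i\omega-\cA_0|_{F_nE})$. As $\omega$ runs through
$\R$, the argument of $i\omega-\lambda$ changes by $\pi$ if $\Re\lambda<0$ and by
$-\pi$ if $\Re\lambda>0$. The total change is $2\pi(\nu-\nu_0)$.
\end{proof}

\section{The linearized system with common noise}

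Assume (D). Let $J:X\to E^\rs$ be the inverse of $\pi_1$, write $J\mu=(\mu,P\mu)$,
and put $P^\perp(\mu,v)=v-P\mu$. Thus $\ker P^\perp=E^\rs$.

The operator $A=\Delta+B^1J$, where $B^1=\pi_1B$, is a lower order perturbation of
$\Delta$. By \eqref{heat} and the singular Gronwall inequality
\cite[Section 7.1]{Hen}, the equation
\begin{equation}\label{volt}
\mu_t=e^{t\Delta}\mu_0+\int_0^te^{(t-s)\Delta}(B^1J\mu_s+g_s)\d s
\end{equation}
has the unique solution $\mu_t=e^{tA}\mu_0+\int_0^te^{(t-s)A}g_s\d s$, where
$\|e^{tA}\|_{X_{-1}\to X}\le Ct^{-1/2}$ for $t\le1$. Uniqueness gives
$e^{tA}=\pi_1S_\rs(t)J$ on $X$. Hence
\begin{equation}\label{Abound}
\|e^{tA}\|_{X_{-j}\to X}\le Ct^{-j/2}e^{-\gamma t},\qquad j=0,1,\quad t>0 .
\end{equation}

Let $\LL^p$ be the space of progressive processes with
$\|f\|_p=\sup_t\|f_t\|_{L^p(\Omega)}<\infty$, modifications being identified.
Sources $f$ take values in $E_{-1}$ and solutions $w$ in $E$. Processes defined by
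$\E_t$ are taken to be optional projections. Fix $\beta=\gamma/2$ and set
\[
\|f\|_{p,\vartheta}=\sup_t\frac{\|f_t\|_{L^p(\Omega)}}{\vartheta(t)},\qquad
\vartheta(t)\in\{1,\ e^{\beta t},\ e^{-\beta t},\ 1+t^{-1/2}\}.
\]
Each of these four weights satisfies
\begin{equation}\label{weight}
\int_0^\infty|t-s|^{-1/2}e^{-\gamma|t-s|}\vartheta(s)\d s\le C\vartheta(t).
\end{equation}
Define $(I^\sigma\mu_0)_t=(e^{t\Delta}\Theta_{t,0}\mu_0,0)$ and
\[
(\cG^\sigma f)_t=\Big(\int_0^te^{(t-s)\Delta}\Theta_{t,s}f_s^1\d s,\
-\E_t\int_t^\infty e^{-(s-t)\Lambda}\Theta_{t,s}f_s^2\d s\Big).
\]
Translations are isometries, so
$\|\cG^\sigma f\|_{p,\vartheta}\le C\|f\|_{p,\vartheta}$.

\begin{lem}\label{decouple}
Let $2\le p\le\infty$ and $f\in\LL^p$. The equation $w=\cG^0(Bw+f)$ has a unique
solution $w=\cS f$ in $\LL^p$. It is $w=(\mu,P\mu+\eta)$, where
\begin{equation}\label{formula}
\eta_t=-\E_t\int_t^\infty P^\perp S_\ru(s-t)f_s\d s,\qquad
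\mu_t=\int_0^te^{(t-s)A}\big(f_s^1+B^1(0,\eta_s)\big)\d s .
\end{equation}
Moreover $\|\cS f\|_{p,\vartheta}\le C\|f\|_{p,\vartheta}$, and
$(I-\cG^0B)^{-1}=I+\cS B$ on $\LL^p$.
\end{lem}

\begin{proof}
First consider deterministic data on $[t_0,\infty)$. A bounded path solves
$w'=\cA w+f$ if and only if it satisfies the forward and backward mild equations,
as one checks on each Fourier mode. By \eqref{duhamel} and (D), there is exactly
one such path for each $\mu_{t_0}$. It satisfies
$P^\perp w_t=P^\perp\Pi_\ru w_t=\eta_t$. By \eqref{volt}, it is therefore given by
\eqref{formula}, with the forward integral starting at $t_0$ and with the added
term $e^{(t-t_0)A}\mu_{t_0}$.

For random $f$, define $w$ by \eqref{formula}. The estimate follows from
\eqref{Sbound}, \eqref{Abound} and \eqref{weight}, and the forward equation follows
from \eqref{volt}. Fix $t$ and an event $O\in\sF_t$. By the tower property, the path
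$s\mapsto\E[1_Ow_s]$, $s\ge t$, satisfies the deterministic formulas with source
$\E[1_Of_s]$. So it satisfies the backward mild equation at time $t$. Since $O$ is
arbitrary, $w=\cG^0(Bw+f)$.

If $w=\cG^0Bw$, then $s\mapsto\E[1_Ow_s]$ is a bounded solution of $w'=\cA w$ on
$[t,\infty)$. Hence $\E[1_OP^\perp w_t]=0$, that is, $v_t=P\mu_t$. Uniqueness in
\eqref{volt} gives $w=0$. Finally, $w-\cG^0Bw=g$ is equivalent to
$w-g=\cG^0(B(w-g)+Bg)$.
\end{proof}

\begin{lem}\label{noise}
For $2\le p\le6$,
\[
\|(\cG^\sigma-\cG^0)f\|_{p,\vartheta}\le C\sigma\|f\|_{p,\vartheta},\qquad
\|(I^\sigma-I^0)\mu_0\|_p\le C\sigma\|\mu_0\|\quad(\mu_0\in X).
\]
\end{lem}

\begin{proof}
The translation $\mathsf T_x$ by $x\in\R^d$ satisfies
$\|\mathsf T_x-I\|_{\sH^{s+1}\to\sH^s}\le|x|$. So for $j=0,1$, \eqref{heat} gives
\begin{equation}\label{shift}
\|e^{t\Delta}(\mathsf T_x-I)\|_{X_{-j}\to X}
+\|e^{-t\Lambda}(\mathsf T_x-I)\|_{Y_{-j}\to Y}
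\le Ct^{-j/2}e^{-\gamma_0t}\Big(1\wedge\frac{|x|}{\sqrt t}\Big).
\end{equation}
The law of $G_{t,s}=|W_t-W_s|/\sqrt{|t-s|}$ does not depend on $t\ne s$. This proves
the second estimate. For $s<t$, the variable $G_{t,s}$ is independent of $f_s$, so
the $L^p$ norm of $G_{t,s}\|f_s\|_{E_{-1}}$ is at most $C\|f_s\|_{L^p}$. For $s>t$,
it is independent of $\sF_t$, so
\[
\E_t\big[G_{t,s}\|f_s\|_{E_{-1}}\big]\le\sqrt d\,
\big(\E_t\|f_s\|_{E_{-1}}^2\big)^{1/2}.
\]
Since $p\ge2$, the $L^p$ norm of the right side is at most
$\sqrt d\,\|f_s\|_{L^p}$. Now integrate \eqref{shift} with $j=1$ and use
\eqref{weight}.
\end{proof}

From now on, either $2\le p\le6$, or $p=\infty$ and $\sigma=0$. By the two lemmas
there is $\varepsilon_0>0$ with the following property. If
$\sigma\le\varepsilon_0$ and $M$ is a progressive process of operators
$E\to E_{-1}$ with norm at most $\varepsilon_0$, then
\begin{equation}\label{half}
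\big\|(I+\cS B)\big[(\cG^\sigma-\cG^0)B+\cG^\sigma M\big]w\big\|_{p,\vartheta}
\le\tfrac12\|w\|_{p,\vartheta}.
\end{equation}
Summing the Neumann series gives the estimate used in the rest of the paper.

\begin{prp}\label{inverse}
For such $\sigma$ and $M$, and for $g\in\LL^p$, the equation
$w=g+\cG^\sigma(B+M)w$ has a unique solution in $\LL^p$. It satisfies
$\|w\|_{p,\vartheta}\le C\|g\|_{p,\vartheta}$ for each of the four weights.
\end{prp}

\section{Proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}

\subsection{A truncated equation}

Put $\bar f=(-\Delta\bar m,-\Lambda\bar u)$ and
\[
c_t^\sigma=\big(e^{t\Delta}(\Theta_{t,0}-I)\bar m,0\big)
+\big((\cG^\sigma-\cG^0)\bar f\big)_t .
\]
The functions $\bar m,\bar f$ are smooth, $(\Theta_{t,0}-I)\bar m$ has mean zero,
and $\E\Theta_{t,s}=e^{\sigma^2|t-s|\Delta/2}$. Hence
\begin{equation}\label{cs}
\|c^\sigma\|_p\le C\sigma,\qquad\sup_t\|\E c_t^\sigma\|\le C\sigma^2 .
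\end{equation}
By (H0), the system \eqref{fw}--\eqref{bw} with $\tau=\infty$ is
$w=I^\sigma\mu_0+c^\sigma+\cG^\sigma\Phi(w,Z)$.

Choose a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For
$|z|\le r^2$ set
\[
N(w,z)=\chi(\|w\|^2/r^2)\big(\Phi(w,z)-Bw\big).
\]
For $\|w\|\le2r$, the last factor is $O(r^2)$ and its derivative in $w$ is $O(r)$.
Thus $\|D_wN\|\le Cr$ on all of $E$. Fix $r$ so that $\|D_wN\|\le\varepsilon_0$.
Constants may now depend on $r$. The map $N$ and its derivatives are bounded, and
\begin{equation}\label{quad}
N(w,z)=\Phi_zz+O(\|w\|^2+|z|^2),\qquad w\in E .
\end{equation}
The truncated equation is
\begin{equation}\label{trunc}
w=I^\sigma\mu_0+c^\sigma+\cG^\sigma\big(Bw+N(w,Z)\big).
\end{equation}
Equivalently, with $f_s=\bar f+Bw_s+N(w_s,Z_s)$,
\begin{equation}\label{trunc2}
(m_t,u_t)=(e^{t\Delta}\Theta_{t,0}m_0,0)+(\cG^\sigma f)_t .
\end{equation}
When $\|w_s\|\le r$, we have $f_s=(\dv(m_sD_pH),H)$, with $H$ and $D_pH$ evaluated
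at $(\cdot,Du_s,m_s,Z_s)$.

\begin{lem}\label{fix}
Let $\sigma\le\varepsilon_0$, $\|Z\|_\infty\le r^2$ and $\mu_0\in L^p(\sF_0;X)$.
Then \eqref{trunc} has a unique solution in $\LL^p$, and
\begin{equation}\label{size}
\|w\|_p\le C_1\big(\|\mu_0\|_{L^p}+\|Z\|_\infty+\sigma\big).
\end{equation}
Two solutions with the same noise satisfy
\begin{equation}\label{sync}
\|w_t-w_t'\|_{L^p}\le Ce^{-\beta t}\|\mu_0-\mu_0'\|_{L^p}.
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{trunc} is the fixed point equation for
\begin{equation}\label{picard}
w\longmapsto(I+\cS B)\big[I^\sigma\mu_0+c^\sigma+(\cG^\sigma-\cG^0)Bw
+\cG^\sigma N(w,Z)\big].
\end{equation}
We have $N(w,Z)-N(w',Z)=M(w-w')$, where
$M=\int_0^1D_wN(w'+\theta(w-w'),Z)\d\theta$. By \eqref{half}, the map is a
contraction. This gives existence, uniqueness and \eqref{size}. Proposition
\ref{inverse} with $\vartheta=e^{-\beta t}$ gives \eqref{sync}.
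\end{proof}

We will take $\delta<\min\{r^2,\varepsilon_0,r/(3C_1)\}$.

Positivity of $m_t$ is automatic. If $m_0$ is a probability measure and \eqref{fw}
holds on a time interval, then $\Theta_{0,t}m_t$ solves, path by path, a linear
Fokker--Planck equation whose drift is bounded in $\sH^k\subset C^2$. By
\eqref{heat}, its mild solution in $\sH^{-k}$ is unique. So it is the law of the
associated diffusion, and $m_t$ is a probability measure.

\subsection{Construction and regularity of $U$}

Assume (H2), $\sigma\le\delta$ and $\|\psi\|_\infty\le\delta$.

\begin{lem}\label{markov}
There is a Borel map $V:X\times\cZ\to Y$ such that every solution of \eqref{trunc}
in $\LL^2$ satisfies $v_t=V(\mu_t,\zeta_t)$ a.s., for each $t$.
\end{lem}

\begin{proof}
Iterate \eqref{picard} starting from $0$. By (H2), each $\E_t$ in the iteration is
an integral over the future of $(\zeta,W)$, against a law that depends only on
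$(\zeta_t,W_t)$. By induction, the $n$th iterate at time $t$ is a Borel function of
$(t,\mu_0,\zeta_{\cdot\wedge t},W_{\cdot\wedge t})$. This function depends neither
on the filtration nor on the law of $(\mu_0,\zeta_0)$. In particular, the second
component at time $0$ has the form $V_n(\mu_0,\zeta_0)$. Convergence of the
iteration for deterministic initial data defines $V=\lim V_n$ at every point.
Convergence for random data then gives $v_0=V(\mu_0,\zeta_0)$. By \eqref{trunc2},
$w_{t+\cdot}$ solves the same equation with the shifted noise and the initial datum
$\mu_t$, which proves the claim at time $t$.
\end{proof}

Set $U(m,y)=\bar u+V(m-\bar m,y)$. For the solution starting at $(m,y)$,
\eqref{trunc2} gives
\begin{equation}\label{dpp}
U(m,y)=\E\Big[e^{-t\Lambda}\Theta_{0,t}U(m_t,\zeta_t)
-\int_0^te^{-s\Lambda}\Theta_{0,s}f_s^2\d s\Big].
\end{equation}

\begin{lem}\label{reg}
The map $U$ is $C^2$ in $m$, and $U',U''$ are bounded and Lipschitz in $m$,
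uniformly in $y$. Moreover,
\begin{equation}\label{extend}
\|U'(m,y)[h]\|_{Y_{-1}}\le C\|h\|_{X_{-1}} .
\end{equation}
For fixed $m$ and $h\in X$, the maps $U$, $U'[h]$ and $U''[h,h]$ are continuous
from $\cZ$ to $Y$, and $U(m,\cZ)$ is relatively compact in $Y$.
\end{lem}

\begin{proof}
Let $w$ and $w^h$ start from $\mu$ and $\mu+h$, with $\zeta_0=y$. Put
$M=D_wN(w,Z)$ and $M_2=D_w^2N(w,Z)$. Use Proposition \ref{inverse} to define
\[
w^{(1)}=I^\sigma h+\cG^\sigma(B+M)w^{(1)},\qquad
w^{(2)}=\cG^\sigma M_2[w^{(1)},w^{(1)}]+\cG^\sigma(B+M)w^{(2)} .
\]
These are linear and quadratic in $h$, and
\[
\|w^{(1)}\|_6+\|w^h-w\|_6\le C\|h\|,\qquad\|w^{(2)}\|_3\le C\|h\|^2 .
\]
By Taylor's formula, $R_1=w^h-w-w^{(1)}$ solves
$R_1=\cG^\sigma[(B+M)R_1+O(\|w^h-w\|^2)]$. Hence $\|R_1\|_3\le C\|h\|^2$. Likewise,
$R_2=R_1-\frac12w^{(2)}$ solves
\[
R_2=\cG^\sigma\Big[(B+M)R_2+\tfrac12M_2\big[w^h-w+w^{(1)},R_1\big]
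+O(\|w^h-w\|^3)\Big].
\]
H\"older's inequality gives $\|R_2\|_2\le C\|h\|^3$. Taking expectations at $t=0$,
we obtain bounded linear and symmetric bilinear maps $U',U''$ with
\begin{equation}\label{taylor}
U(m+h,y)=U(m,y)+U'(m,y)[h]+\tfrac12U''(m,y)[h,h]+O(\|h\|^3),
\end{equation}
uniformly in $(m,y)$. Expand $U(m+h+h',y)$ around $m$ and around $m+h$, for
$\|h'\|\le\|h\|$, and compare coefficients in $h'$. This gives
\[
U'(m+h)-U'(m)-U''(m)[h,\cdot]=O(\|h\|^2),\qquad U''(m+h)-U''(m)=O(\|h\|),
\]
which proves the first assertion.

For $\vartheta=1+t^{-1/2}$, \eqref{heat} gives
$\|I^\sigma h\|_{2,\vartheta}\le C\|h\|_{X_{-1}}$. By Proposition \ref{inverse},
$w^{(1)}$ satisfies the same bound. Its backward equation at time $0$ yields
\[
\|U'[h]\|_{Y_{-1}}\le C\int_0^\infty e^{-\gamma_0s}\|w_s^{(1)}\|_{L^2}\d s
\le C\|h\|_{X_{-1}} .
\]

By \eqref{trunc2} and \eqref{heat} with $j=3/2$, the set $U(m,\cZ)$ is bounded in
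$Y_{1/2}$, hence relatively compact in $Y$. The forward equation gives $m_t\to m$
in $L^2(\Omega;X)$ as $t\downarrow0$, uniformly in $y$. So \eqref{dpp} and the
Lipschitz bound in $m$ imply that $\mathsf P_tU(m,\cdot)\to U(m,\cdot)$ in
$Y_{-1}$, uniformly on $\cZ$. By the strong Feller property, every Fourier
coefficient of $U(m,\cdot)$ is continuous. Compactness gives continuity in $Y$.
Finally, by \eqref{taylor}, $U'[h]$ and $U''[h,h]$ are uniform limits of difference
quotients of $U$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

\noindent\emph{Proof of {\rm(1)}.}
The extension of $U'$ is \eqref{extend}. Start \eqref{trunc} at $(m,y)$, with $m$ as
in the statement. By \eqref{size}, $\|w_0\|<r$, so $f_0=(\dv(mD_pH),H)$. Lemmas
\ref{markov} and \ref{reg} and the $L^6$ bound show that $f_s\to f_0$ in
$L^4(\Omega;E_{-1})$ as $s\downarrow0$.

It follows that $\int_0^te^{(t-s)\Delta}\Theta_{t,s}f_s^1\d s=tf_0^1+o(t)$ in
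$L^4(\Omega;X_{-1})$. For any smooth $g\in X$, the norm of this integral in
$L^4(\Omega;X)$ is at most
\[
C\sqrt t\,\sup_{s\le t}\|f_s^1-g\|_{L^4(\Omega;X_{-1})}+t\|g\|,
\]
so it is $o(\sqrt t)$. Since $m\in\sH^{a+2}$, we can also expand the Fourier
multiplier of $e^{t\Delta}\Theta_{0,t}$ to second order, by dominated convergence.
With
\[
h_1=-\sigma W_t\cdot Dm,\qquad
h_2=\frac{\sigma^2}2D^2m[W_t,W_t]+t(\Delta m+f_0^1),
\]
we obtain
\[
m_t-m=h_1+h_2+o(t)\ \text{ in }L^4(\Omega;X_{-1}),\qquad
m_t-m=h_1+o(\sqrt t)\ \text{ in }L^4(\Omega;X).
\]
By \eqref{taylor} and \eqref{extend},
\[
U(m_t,\zeta_t)=U(m,\zeta_t)+U'(m,\zeta_t)[h_1+h_2]
+\tfrac12U''(m,\zeta_t)[h_1,h_1]+o(t)\quad\text{in }L^1(\Omega;Y_{-1}).
\]
Uniformly for $\varphi$ in compact subsets of $Y$,
\[
e^{-t\Lambda}\Theta_{0,t}\varphi=\varphi+\sigma W_t\cdot D\varphi
+\frac{\sigma^2}2D^2\varphi[W_t,W_t]-t\Lambda\varphi+o(t)
\quad\text{in }L^1(\Omega;Y_{-2}).
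\]
We apply this to $\varphi=U(m,\zeta_t)$. For the other terms we use
\begin{align*}
\|e^{-t\Lambda}\Theta_{0,t}-I-\sigma W_t\cdot D\|_{Y\to Y_{-2}}&\le C(t+|W_t|^2),\\
\|e^{-t\Lambda}\Theta_{0,t}-I\|_{Y_{-1}\to Y_{-2}}&\le C(\sqrt t+|W_t|).
\end{align*}

Insert these expansions in \eqref{dpp}. The terms linear in $W_t$ have mean zero,
because $W_t$ and $\zeta_t$ are independent. In the terms of order $t$ we may
replace $\zeta_t$ by $y$, by Lemma \ref{reg}; for the direction $f_0^1\in X_{-1}$
this also uses \eqref{extend} and density. We find, in $Y_{-2}$,
\begin{align*}
\frac{U(m,y)-\mathsf P_tU(m,\cdot)(y)}t
={}&-\Lambda U+\frac{\sigma^2}2\Delta U-f_0^2
+U'\Big[\Big(1+\frac{\sigma^2}2\Big)\Delta m+f_0^1\Big]\\
&-\sigma^2\sum_j\partial_{x_j}U'[\partial_jm]
+\frac{\sigma^2}2\sum_jU''[\partial_jm,\partial_jm]+o(1).
\end{align*}
Since $\sH^{k-1}\subset C(\T^d)$, the limit $\cQ U$ exists and \eqref{master} holds
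at every $x$.

\medskip\noindent\emph{Proof of {\rm(2)}.}
Let $\mu=m-\bar m$ and $\varepsilon=\|\mu\|+\|\psi\|_\infty+\sigma$. By \eqref{size}
with $p=4$, \eqref{quad} and Lemma \ref{noise},
\[
w-\cG^0Bw=I^0\mu+c^\sigma+\cG^0\Phi_zZ+O(\varepsilon^2)\quad\text{in }\LL^2 .
\]
Take expectations, which commute with $\cG^0$, and use \eqref{cs}. Since
$\E Z_t=\mathsf P_t\psi(y)$, we get
$(I-\cG^0B)(\E w-w^{\rm lin})=O(\varepsilon^2)$. Lemma \ref{decouple} at $t=0$ gives
\eqref{expand}.

\medskip\noindent\emph{Proof of {\rm(3)}.}
Let $w$ solve \eqref{trunc}. Almost every path of $f$ is locally in $L^6$, so
\eqref{trunc2} gives a continuous version of $m_t$. We take the right-continuous
version $u_t=U(m_t,\zeta_t)$. By \eqref{size}, $\|w_t\|\le3C_1\delta<r$ for
$t\le\tau$, so the truncation is inactive and \eqref{fw} holds. For fixed $t$,
\[
e^{-(s-t)\Lambda}\Theta_{t,s}u_s-\int_t^se^{-(s'-t)\Lambda}\Theta_{t,s'}f_{s'}^2\d s',
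\qquad s\ge t,
\]
is a right-continuous martingale bounded in $L^2$. Optional stopping gives
\eqref{bw}. The estimate for two processes follows from \eqref{sync}.

It remains to prove \eqref{exit}. By \eqref{expand}, \eqref{formula} and
\eqref{quad}, for $t\le\tau$,
\[
\|v_t-P\mu_t\|+\|N(w_t,Z_t)\|_{E_{-1}}\le C(\delta^2+\delta').
\]
For $\epsilon\in(0,1)$, let $\Omega_T$ be the event that the oscillation of
$\sigma W$ is at most $\epsilon/2$ on each interval $[j,j+1]$, with $j$ an integer
in $[0,T]$. Then $\P(\Omega_T^c)\le C(1+T)e^{-c\epsilon^2/\sigma^2}$. On $\Omega_T$
we have $\sigma|W_t-W_s|\le\epsilon(1+|t-s|)$ for $s,t\le T$. Also,
\[
\int_0^\infty s^{-1/2}e^{-\gamma_0s}
\Big(1\wedge\frac{\epsilon(1+s)}{\sqrt s}\Big)\d s\le C\sqrt\epsilon .
\]
By \eqref{shift}, on $\Omega_T$ and for $t\le\tau\wedge T$, the forward part of
\eqref{trunc} therefore has the form
\[
\mu_t=g_t+\int_0^te^{(t-s)\Delta}B^1J\mu_s\d s,\qquad
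\|g_t\|\le C(\delta^2+\delta'+\sqrt\epsilon).
\]
By \eqref{volt}, $\mu_t=g_t+\int_0^te^{(t-s)A}B^1Jg_s\d s$. Then \eqref{Abound}
gives $\|\mu_t\|\le C_2(\delta^2+\delta'+\sqrt\epsilon)$, with $C_2$ independent of
$T,\delta,\delta',\epsilon$. Choose $\delta\le1/(4C_2)$, and then $\delta'<\delta$
and $\epsilon$ with $C_2(\delta'+\sqrt\epsilon)\le\delta/4$. On $\Omega_T$ we get
$\|\mu_t\|\le\delta/2$ for $t\le\tau\wedge T$. By continuity, $\tau>T$ there.

\medskip\noindent\emph{Proof of {\rm(4)}.}
Let $\tilde w_t=(\tilde m_t-\bar m,\tilde u_t-\bar u)$ for $t\le\tilde\tau$, and
$\tilde w_t=0$ afterwards. Its residual in \eqref{trunc} is
\[
g=\tilde w-I^\sigma\mu_0-c^\sigma-\cG^\sigma\big(B\tilde w+N(\tilde w,Z)\big),
\]
which is uniformly bounded. On $\{t<\tilde\tau\}$, its first component vanishes by
\eqref{fw}. By \eqref{bw}, its second component contains only the terminal term and
the integral over $[\tilde\tau,\infty)$, so its norm is at most
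$C\E_te^{-\gamma_0(\tilde\tau-t)}$. Hence, on all of $\Omega$,
\[
\|g_t\|\le Ce^{\beta t}\,\E_te^{-\beta\tilde\tau}.
\]
Now $\tilde w-w=g+\cG^\sigma(B+M)(\tilde w-w)$, with $M$ as in Lemma \ref{fix}.
Proposition \ref{inverse} with $p=2$ and $\vartheta=e^{\beta t}$, evaluated at
$t=0$, gives \eqref{almost}.\qed

\subsection{Proofs of Theorems \ref{thmC} and \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmC}]
Assertion (1) is Lemma \ref{index}. For (2), substitute $f_s=\Phi(w_s,0)-Bw_s$ in
\eqref{duhamel}. This term is quadratically small. By \eqref{Sbound} and the
implicit function theorem, for small $\mathsf e\in E^\rs$ there is a unique small
bounded solution $w(\mathsf e)$. It is smooth in $\mathsf e$, and
\begin{equation}\label{manifold}
w_t(\mathsf e)=S_\rs(t)\mathsf e+O(\|\mathsf e\|^2)\quad\text{uniformly in }t .
\end{equation}
Write $f_s=M_sw_s$ with $M_s$ small. The resulting Neumann series also converges
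with the weight $e^{-\gamma t/2}$, so $w(\mathsf e)$ decays exponentially.

By Lemma \ref{dich}, for small $r$ the deterministic $r$-local equilibria are
exactly the $w(\mathsf e)$ with $\mathsf e$ in an open neighbourhood of $0$. Here
$\bar m+\mu_t>0$ because $a=k$. The map
$\Psi(\mathsf e)=\pi_1w_0(\mathsf e)$ has derivative $\pi_1|_{E^\rs}$ at $0$, so it
is Fredholm of index $\kappa$ on this neighbourhood. If $n_-=0$, it is a
submersion, and its fibres over points near $0$ are nonempty manifolds of dimension
$\kappa$. If $\kappa<0$, all its points are critical. The Sard--Smale theorem
\cite{Sma} states that the critical values of a $C^\infty$ Fredholm map between
separable Banach manifolds form a meagre set. So the image of $\Psi$ is meagre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) Apply Lemma \ref{fix} with $\sigma=0$ and $p=\infty$. By \eqref{size}, the
solution satisfies $\|w\|_\infty\le C_1\varepsilon<r$, so it is an $r$-local
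equilibrium. Every $r$-local equilibrium solves \eqref{trunc}, which gives
uniqueness. The decay estimate is \eqref{sync}. Since $N$ has bounded derivatives of
all orders, \eqref{picard} is $C^\infty$ in $(w,\mu_0,Z)$ for the uniform norms. Its
fixed point is therefore $C^\infty$ in $(\mu_0,Z)$.

(2) Suppose that $i\omega$ is an eigenvalue of $\cA$. The operator
$i\omega-\cA:E\to E_{-2}$ is Fredholm of index zero. So there is a nonzero
continuous complex functional $\ell$ on $E_{-2}$ with $\ell\cA=i\omega\ell$. For the
perturbed Hamiltonian,
\[
\Phi_z=\big(\dv(\bar mg),\ h+g\cdot D\bar u\big).
\]
Taking $g=D\varphi/\bar m$ shows that this can be any smooth element of $E$. Choose
$g,h$ with $\ell(\Phi_z)\ne0$. Let $m_0=\bar m$ and $Z_t=\varepsilon\cos\omega t$.
The assumed equilibrium is $O(\varepsilon)$, and it satisfies
\[
\frac{\d}{\d t}\big(e^{-i\omega t}\ell(w_t)\big)
=\varepsilon e^{-i\omega t}\cos(\omega t)\,\ell(\Phi_z)+O(\varepsilon^2).
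\]
Averaging over $[0,T]$ and letting $T\to\infty$ gives
$\varepsilon|\ell(\Phi_z)|\le C\varepsilon^2$. This fails for small $\varepsilon$,
so $\cA$ is hyperbolic.

Next take $Z=0$ and $\mu_0=\varepsilon\mu$, with $\mu\in X$. Lemma \ref{dich} gives
$\Pi_\ru w_0=O(\varepsilon^2)$. Hence $\mu$ is within $O(\varepsilon)$ of the closed
subspace $\pi_1E^\rs$, and so $n_-=0$.

Finally, let $\mathsf e\in E^\rs$ with $\pi_1\mathsf e=0$. By \eqref{manifold},
$w(\varepsilon\mathsf e)$ is an $r$-local equilibrium with
$\mu_0=O(\varepsilon^2)$. The assumed uniqueness and bound give
$w_0(\varepsilon\mathsf e)=O(\varepsilon^2)$. Comparing with \eqref{manifold}, we get
$\mathsf e=0$. Thus $n_+=0$.
\end{proof}

\section{Proofs of examples}

In each example, $\cA$ acts on the Fourier mode $\xi\ne0$ by a $2\times2$ matrix
$\cA_\xi$ with upper right entry $-|\xi|^2$. So no eigenvector of $\cA_\xi$ has first
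component zero. The mode $\xi=0$ is present only if $\rho>0$, and it has the single
eigenvalue $\rho$. Thus $\cA$ is hyperbolic exactly when no $\cA_\xi$ has an
imaginary eigenvalue. In that case, let $j_\xi$ be the number of eigenvalues of
$\cA_\xi$ with negative real part. The Fredholm map $\pi_1|_{E^\rs}$ commutes with
the Fourier projections, so
\begin{equation}\label{count}
n_+=\#\{\xi\neq0:j_\xi=2\},\qquad n_-=\#\{\xi\neq0:j_\xi=0\}.
\end{equation}
Square roots below have nonnegative real part, so that
$(\Re\sqrt s)^2=(|s|+\Re s)/2$.

\begin{proof}[Proof of Example \ref{ex1}]
Here $\bar b=q$, $H_{pp}=I$, $H_{pm}=-\alpha q$ and $H_m=-\alpha|q|^2/2$. Hence
\[
\cA_\xi=\begin{pmatrix}-|\xi|^2+i(1-\alpha)q\cdot\xi&-|\xi|^2\\
-\alpha|q|^2/2&\rho+|\xi|^2+iq\cdot\xi\end{pmatrix}.
\]
The real parts of its eigenvalues are
\[
\frac\rho2\pm\Re\sqrt{s^2+\tfrac12\alpha|q|^2|\xi|^2},\qquad
s=\frac\rho2+|\xi|^2+\frac i2\alpha q\cdot\xi .
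\]
Adding a nonnegative real number to the radicand does not decrease the real part of
the root. That real part is therefore at least $\Re s>\rho/2$, and $j_\xi=1$ for all
$\xi\ne0$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex2}]
For $|\xi|\ge2$, the eigenvalues are $-\xi^2$ and $\rho+\xi^2$. The matrix
$\cA_{-1}$ is the conjugate of
\[
\cA_1=\begin{pmatrix}-1&-1\\be^{i\phi}&1+\rho\end{pmatrix},
\]
whose eigenvalues are $\rho/2\pm\sqrt s$, with $s=(1+\rho/2)^2-be^{i\phi}$. The sign
of $\Re\sqrt s-\rho/2$ is the sign of $\Re s+\rho^{-2}(\Im s)^2-\rho^2/4$, which is
the left side of \eqref{kur}. If it is positive, $j_{\pm1}=1$. If it is negative,
$j_{\pm1}=0$. If it is zero, there is an imaginary eigenvalue. Finally, the
quadratic polynomial in $b$ in \eqref{kur} has negative discriminant when
$\tan^2\phi>\rho^2/(4+4\rho)$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex3}]
For $|\xi|\ge3$ we have $j_\xi=1$. The remaining matrices are
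\[
\cA_{\pm1}=\begin{pmatrix}-1-b_0&-1\\b_1&1+\rho\end{pmatrix},\qquad
\cA_{\pm2}=\begin{pmatrix}-4&-4\\b_2&4+\rho\end{pmatrix}.
\]
The first has negative trace and positive determinant, so $j_{\pm1}=2$. The second
has trace $\rho>0$ and determinant $4(b_2-4-\rho)$. Hence $j_{\pm2}=1$ if $b_2=0$,
and $j_{\pm2}=0$ if $b_2>4+\rho$. Now apply \eqref{count} and Theorem
\ref{thmC}(2).
\end{proof}

\end{document}
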